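\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vertx}{vert}

\title{The diameter of the fractional matching polytope:\\ a short proof by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diameter of a polytope is the largest distance between two of its vertices in its 1-skeleton. In 2018, Sanit\`a determined the diameter of the fractional matching polytope of every simple graph, and deduced that computing the diameter of a polytope is strongly NP-hard.

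We give a short, self-contained proof of her formula. The difficult direction, the upper bound, becomes an induction on the number of nodes. One move on the 1-skeleton inserts an edge from the support of one vertex into the other vertex, and the ends of this edge are then deleted or contracted away. The proof is constructive, as the hardness of approximation result based on the formula requires.
\end{abstract}

\section{Introduction}

The vertices and edges of a polytope $P$ form a graph, called its 1-skeleton, and the diameter $\diam(P)$ is the diameter of this graph. It bounds from below the worst-case number of steps of the Simplex method on $P$, whatever the pivot rule. General bounds have long been studied in connection with the Hirsch conjecture, which holds for $0/1$ polytopes \cite{N89} and fails in general \cite{S12}. For some polytopes of combinatorial origin the diameter is known exactly. A classical case is the matching polytope of a graph, whose diameter is the size of a largest matching \cite{BR74,C75}.

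Computing the diameter is hard. Frieze and Teng \cite{FT94} proved weak NP-hardness, and Sanit\`a \cite{San18} proved strong NP-hardness. Later, N\"obel and Steiner \cite{NS25} obtained strong NP-hardness for bipartite perfect matching polytopes, and Wulf \cite{W25} showed that the problem is $\Pi_2^p$-complete for that class.

Sanit\`a's result rests on an exact formula for the \emph{fractional matching polytope} of a simple graph $G=(V,E)$,
$$
\mathcal P_{FM}:=\{x\in\mathbb R^E:\; x(\delta(v))\le 1\;\;\forall v\in V,\;\; x\ge 0\},
$$
where $x(\delta(v))$ is the sum of $x$ over the edges at $v$. A vertex $x$ of $\mathcal P_{FM}$ has value $1$ on a matching, value $\frac12$ on a family $\mathcal C_x$ of odd cycles, and value $0$ elsewhere \cite{Ba70}.

\begin{theorem}[Sanit\`a \cite{San18}]\label{thm:main}
For every simple graph $G$,
$$
\diam(\mathcal P_{FM})=\max_{x\in \vertx(\mathcal P_{FM})}\Big\{{\bf 1}^Tx+\frac{|\mathcal C_x|}{2}\Big\}.
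$$
\end{theorem}

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. The only previous proof we know of is the original one. There, the upper bound is obtained by three successive algorithms, whose moves are paid for by tokens placed on nodes and cycles. The analysis maintains eleven invariants and relies on several auxiliary structures: critical cycles, witnesses, target matchings and dangerous components.

Our strategy is to shrink the graph after every move, so that no record of earlier moves is needed. Given vertices $y$ and $z$, we pick an edge $ab$ in the support of $y$ and, in one move, raise its value in $z$ to $1$. If $y_{ab}=1$, we delete $a$ and $b$. If $ab$ lies on an odd cycle of $y$, we shorten that cycle by replacing its subpath $a'abb'$ with a new edge $a'b'$. In both cases the polytope of the smaller graph is isomorphic to a face containing the two current vertices, and the right-hand side of the formula drops by at least one. We allow loops and parallel edges, so that this step can be repeated. It gets stuck only if $y$ and $z$ have cycles on exactly the same nodes. Such pairs are easily removed at the start, and a suitable choice of $ab$ prevents new ones from appearing.

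Several ingredients are known. Moving into a common face and applying induction is the method of Naddef \cite{N89}, Kleinschmidt and Onn \cite{KO92}, and Del Pia and Michini \cite{DM16}. Replacing an edge by a path of length three, and the reverse operation, are standard in matching theory \cite{LP86}. Our moves are instances of the adjacency relation described by Behrend \cite{B13}, and they are used for simple graphs in \cite{San18}, whose first algorithm also augments one vertex with edges of the other. Our lower bound is a condensed version of the one in \cite{San18}. What is new is the induction for the upper bound. Apart from basic facts on polytopes and graphs, the only result we use without proof is Balinski's description of the vertices.

\section{Preliminaries}

Polytopes have \emph{vertices} and graphs have \emph{nodes}. A \emph{move} is a step between adjacent vertices of a polytope. Unless it is said to be simple, a graph $G=(V,E)$ may have loops and parallel edges. We write $V(K)$ for the set of nodes of a subgraph or edge $K$, and $\supp x$ for the set of edges on which $x\in\mathbb R^E$ is nonzero. The \emph{load} $\ell_x(v)$ is the sum of $x_e$ over the edges $e$ at $v$, where a loop is counted twice. Let
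$$
P(G):=\{x\in\mathbb R^E:\; \ell_x(v)\le 1\;\;\forall v\in V,\;\;x\ge0\},
$$
and let $\dist_G$ be the distance in the 1-skeleton of $P(G)$. For simple $G$ we have $P(G)=\mathcal P_{FM}$.

\begin{definition}
A \emph{block} is an odd cycle or a single edge with two distinct ends. A loop counts as an odd cycle of length one, and an odd cycle of length at least three is \emph{long}. A \emph{packing} is a set of node-disjoint blocks, and it \emph{covers} the nodes of these blocks. We identify a packing with the vector that has value $\frac12$ on the edges of its cycles, $1$ on its other edges, and $0$ elsewhere.
\end{definition}

Thus covered nodes have load $1$, and every edge in the support of a packing either is a block by itself or lies on a long cycle. For a packing $x$ with set of cycles $\mathcal C_x$, put
$$
f(x):={\bf 1}^Tx+\frac{|\mathcal C_x|}{2}=\sum_{K\text{ block of }x}\Big\lceil\frac{|V(K)|}{2}\Big\rceil,
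$$
and let $D(G)$ be the maximum of $f$ over all packings of $G$.

\begin{theorem}[Balinski \cite{Ba70}]\label{thm:balinski}
If $G$ is simple, the vertices of $P(G)$ are exactly the packings of $G$.
\end{theorem}

Theorem~\ref{thm:main} therefore says that $\diam(P(G))=D(G)$ for simple $G$.

\begin{obs}\label{obs:rigid}
A vector supported on a block $K$ is determined by its loads on $V(K)$. If $K$ is a single edge, the load at one end suffices.
\end{obs}

Indeed, on an odd cycle $v_1\dots v_m$, the alternating sum $\ell_x(v_1)-\ell_x(v_2)+\dots+\ell_x(v_m)$ is twice the value of the edge $v_mv_1$.

For packings $x$ and $x'$, the smallest face of $P(G)$ containing both is
$$
F(x,x')=\{p\in P(G):\; \supp p\subseteq\supp x\cup\supp x',\;\; \ell_p(v)=1\text{ if both $x$ and $x'$ cover $v$}\}.
$$
Observation~\ref{obs:rigid} gives $F(x,x)=\{x\}$, so packings are vertices in every graph. Distinct packings $x,x'$ are adjacent if and only if $F(x,x')$ has dimension one. In particular, they are adjacent if one coordinate determines each point of $F(x,x')$. The next lemma lists the moves we need.

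\begin{lemma}\label{lem:moves}
Let $z$ be a packing of $G$.
\begin{itemize}
\item[(a)] Let $e$ be an edge that does not join two distinct nodes of one cycle of $z$. There is a packing $z^+$, equal or adjacent to $z$, such that $e$ is a block of $z^+$ and every long cycle of $z^+$ is a cycle of $z$.
\item[(b)] Let $Q$ be a long cycle of $z$ and let $r\in V(Q)$. Replacing $Q$ with the perfect matching of the path $Q-r$ gives a packing adjacent to $z$.
\item[(c)] Let $Q$ be an even cycle in which every second edge is a block of $z$. Replacing these edges with the other edges of $Q$ gives a packing adjacent to $z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $e$ is a block of $z$, take $z^+=z$. Otherwise $e\notin\supp z$, and we build $z^+$ from $z$ as follows. Remove every edge of value $1$ that meets $e$. A cycle $C$ of $z$ that meets $e$ does so in a single node $v$; replace it with the perfect matching of $C-v$, which is empty if $C$ is a loop. Finally, add $e$ as a block.

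Every $p\in F(z,z^+)$ is supported on $\supp z\cup\{e\}$. The packing $z^+$ covers all nodes of the cycles of $z$, and at least one end of every other block of $z$. At each of these nodes $p$ has load $1$, so $p_e$ determines the load contributed there by the edges of the block. By Observation~\ref{obs:rigid}, $p_e$ determines $p$.

(b), (c) Let $z'$ be the new packing and let $p\in F(z,z')$. By Observation~\ref{obs:rigid}, $p$ agrees with $z$ outside $E(Q)$. At every node of $Q$ with at most one exception, the two edges of $Q$ have values summing to $1$. So the value on one edge of $Q$ determines $p$.
\end{proof}

\section{A characterization of the diameter of $\mathcal P_{FM}$}

We prove the upper bound of Theorem~\ref{thm:main} in Sections~\ref{sec:strategy}--\ref{sec:twins}, and the lower bound in Section~\ref{sec:lower}.

\subsection{Upper bound: general strategy}\label{sec:strategy}

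Lemma~\ref{lem:moves}(a) cannot insert an edge whose two ends lie on one long cycle. This leads to the following notion.

\begin{definition}
Two packings $y$ and $z$ \emph{have twins} if there are long cycles $B$ of $y$ and $C$ of $z$ with $V(B)=V(C)$. We allow $B=C$.
\end{definition}

We first describe two ways to pass to a smaller graph. We use them to show that $\dist_G(y,z)\le D(G)$ in every graph, provided that $y$ and $z$ have no twins. We then deal with twins in simple graphs. Example~A in the appendix shows that simplicity is needed for this last step.

\subsection{Deletion and contraction}

Both reductions rely on the fact that a path in the 1-skeleton of a face is also a path in the 1-skeleton of the polytope.

\begin{lemma}[Deletion]\label{lem:delete}
Let $K$ be a block of both $y$ and $z$. Let $G':=G-V(K)$, and obtain $y',z'$ from $y,z$ by removing $K$. Then
$$
\dist_G(y,z)\le\dist_{G'}(y',z')\qquad\text{and}\qquad D(G)\ge D(G')+\lceil |V(K)|/2\rceil .
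$$
\end{lemma}

\begin{proof}
Consider the face of $P(G)$ on which all nodes of $K$ have load $1$ and all edges outside $K$ that meet $V(K)$ have value $0$. It contains $y$ and $z$. By Observation~\ref{obs:rigid} its points all agree on $E(K)$, so restriction to $E(G')$ is an affine isomorphism from this face onto $P(G')$. This gives the first inequality. For the second, add $K$ to a packing of $G'$.
\end{proof}

\begin{lemma}[Contraction]\label{lem:contract}
Let $ab$ be a block of $z$ that lies on a long cycle $B$ of $y$, and let $a'a$ and $bb'$ be the edges next to it on $B$. Obtain $G'$ from $G-\{a,b\}$ by adding a new edge $g=a'b'$, which is a loop if $B$ is a triangle. Obtain $y'$ from $y$ by replacing the edges $a'a,ab,bb'$ of $B$ with $g$, and obtain $z'$ from $z$ by removing $ab$. Then $y'$ and $z'$ are packings of $G'$, and
$$
\dist_G(y,z)\le\dist_{G'}(y',z')\qquad\text{and}\qquad D(G)\ge D(G')+1 .
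$$
\end{lemma}

\begin{proof}
The shortened cycle is still odd, so $y'$ is a packing, and clearly so is $z'$. For $x\in P(G')$ define $\varphi(x)\in\mathbb R^E$ by
$$
\varphi(x)_{a'a}=\varphi(x)_{bb'}=x_g,\qquad \varphi(x)_{ab}=1-x_g,
$$
with value $0$ on all other edges at $a$ or $b$, and with the values of $x$ on the edges of $G-\{a,b\}$. The nodes of $G'$ have the same loads under $\varphi(x)$ as under $x$; this includes the case $a'=b'$, since loops count twice. Hence $\varphi$ is an affine isomorphism from $P(G')$ onto the face of $P(G)$ on which $a$ and $b$ have load $1$ and all edges at $a$ or $b$ other than $a'a,ab,bb'$ have value $0$. Since $\varphi(y')=y$ and $\varphi(z')=z$, the first inequality follows.

Now let $w$ be a packing of $G'$. If $w_g=0$, then $\varphi$ adds the block $ab$. If $w_g=1$, it replaces the block $g$ with the two blocks $a'a$ and $bb'$. If $w_g=\frac12$, it lengthens the cycle through $g$ by two. In each case $\varphi(w)$ is a packing of $G$ with $f(\varphi(w))=f(w)+1$.
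\end{proof}

\subsection{Moving between packings without twins}

\begin{proposition}\label{prop:main}
Let $G$ be a graph, possibly with loops and parallel edges. If the packings $y$ and $z$ of $G$ have no twins, then $\dist_G(y,z)\le D(G)$.
\end{proposition}

\begin{proof}
We use induction on $|V|$. There is nothing to prove if $y=z$, so assume $y\ne z$. We claim that, after exchanging $y$ and $z$ if necessary, some edge $e\in\supp y$ satisfies:
\begin{itemize}
\item[(i)] $e$ does not join two distinct nodes of one cycle of $z$;
\item[(ii)] if $e$ lies on a long cycle $B$ of $y$, then $V(B)\setminus V(e)$ is not the node set of a long cycle of $z$.
\end{itemize}
If neither packing has a long cycle, any edge of $\supp y\cup\supp z$ will do. Otherwise let $B$ be a longest cycle among those of $y$ and $z$, say a cycle of $y$. No cycle of $z$ contains all of $V(B)$, since it would be a twin of $B$. As $B$ is connected and the cycles of $z$ are disjoint, some edge $ab$ of $B$ satisfies (i). Suppose that it violates (ii), so that $V(B)\setminus\{a,b\}=V(C)$ for a long cycle $C$ of $z$. Then take instead the other edge $a'a$ of $B$ at $a$. It has exactly one end on $C$, so it satisfies (i). The set $V(B)\setminus\{a',a\}$ contains both a node of $C$ and the node $b\notin V(C)$, so (ii) holds too. This proves the claim.

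By (i), Lemma~\ref{lem:moves}(a) takes us in at most one move from $z$ to a packing $z^+$ with block $e$. Apply to $y$ and $z^+$ Lemma~\ref{lem:delete} if $e$ is a block of $y$, and Lemma~\ref{lem:contract} if $e$ lies on a long cycle $B$ of $y$. We get a graph $G'$ with fewer nodes and packings $y',z'$ of $G'$. Every long cycle of $z'$ is a cycle of $z$. Every long cycle of $y'$ is a cycle of $y$ or has node set $V(B)\setminus V(e)$. So by (ii), $y'$ and $z'$ have no twins, and induction gives
$$
\dist_G(y,z)\le 1+\dist_G(y,z^+)\le 1+\dist_{G'}(y',z')\le 1+D(G')\le D(G).\qedhere
$$
\end{proof}

\subsection{Removing twins}\label{sec:twins}

Let $G$ be simple, and let $y$ and $z$ be vertices of $P(G)$. They are packings by Theorem~\ref{thm:balinski}. We show that $\dist_G(y,z)\le D(G)$ by induction on $|V|$. By Proposition~\ref{prop:main}, we may assume that there are cycles $B$ of $y$ and $C$ of $z$ on a common set $S$ of $2k+1$ nodes, where $k\ge1$.

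Fix $r\in S$, and let $M$ and $N$ be the perfect matchings of $B-r$ and $C-r$. Their symmetric difference consists of disjoint alternating cycles on the $2k$ nodes of $S\setminus\{r\}$. Since $G$ is simple, each of these cycles has at least four nodes, so there are at most $\lfloor k/2\rfloor\le k-1$ of them.

Starting from $y$, replace $B$ with $M$, turn $M$ into $N$ one alternating cycle at a time, and replace $N$ with $C$. By Lemma~\ref{lem:moves}(b) and (c), this takes at most $1+(k-1)+1=k+1$ moves. The resulting packing shares the block $C$ with $z$. Lemma~\ref{lem:delete} and the induction hypothesis for the simple graph $G-S$ now give
$$
\dist_G(y,z)\le (k+1)+D(G-S)\le D(G).
$$
This proves the upper bound.

\subsection{Lower bound}\label{sec:lower}

Since $f({\bf 0})=0$, the following lemma shows that $\dist_G({\bf 0},w)\ge f(w)$ for every vertex $w$. Choosing $w$ with $f(w)=D(G)$ then completes the proof of Theorem~\ref{thm:main}. The dimension count is the one used in \cite{San18}.

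\begin{lemma}\label{lem:lipschitz}
If $G$ is simple and $x,x'$ are adjacent vertices of $P(G)$, then $|f(x)-f(x')|\le 1$.
\end{lemma}

\begin{proof}
Let $H:=(V,\supp x\cup\supp x')$, and let $U$ be the set of nodes left uncovered by at least one of $x,x'$. The midpoint of $x$ and $x'$ is positive on $E(H)$ and has load less than $1$ on $U$. So the linear space parallel to $F(x,x')$ is
$$
L:=\{d\in\mathbb R^{E(H)}:\;\ell_d(v)=0\;\;\forall v\notin U\},
$$
and $\dim L=1$. The space $L$ is a direct sum with one summand for each component of $H$, so $x$ and $x'$ differ on only one component $J$. Put $u:=|U\cap V(J)|$. Counting the variables and equations belonging to $J$ gives $|E(J)|-(|V(J)|-u)\le1$. Equivalently,
$$
\mu+u\le 2,
$$
where $\mu:=|E(J)|-|V(J)|+1$ is the dimension of the cycle space of $J$ over $GF(2)$. The parity of the number of edges is a linear function on this space, so at most half of its $2^\mu$ elements have odd size. As $\mu\le2$, it follows that $J$ has at most $\mu$ odd cycles.

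For any packing, $2f$ is the number of covered nodes plus the number of cycles. A node covered by just one of $x,x'$ lies in $U\cap V(J)$, and a cycle of just one of them is an odd cycle of $J$. Hence $2|f(x)-f(x')|\le u+\mu\le2$.
\end{proof}

\section{Hardness of computing the diameter of $\mathcal P_{FM}$}

We close by noting that our proof supports both hardness results of \cite{San18}. The reductions are Sanit\`a's.

Strong NP-hardness needs only the formula. In a simple graph, a block with $s$ nodes contributes $\lceil s/2\rceil\le 2s/3$ to $f$, with equality only for a triangle. So $\diam(\mathcal P_{FM})=\frac23|V|$ if and only if $V$ can be partitioned into triangles, and deciding this is NP-complete \cite{GJ79}.

The second result is that finding a pair of vertices at maximum distance is APX-hard. We do not repeat that reduction. Besides the formula, it needs an efficient way to turn a pair of distant vertices into a single vertex with a large value of $f$. The induction above provides one.

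\begin{corollary}
Given a simple graph $G$ and vertices $y,z$ of $\mathcal P_{FM}$, one can compute in polynomial time a vertex $w$ with $\supp w\subseteq\supp y\cup\supp z$ and $\dist_G(y,z)\le f(w)$.
\end{corollary}

\begin{proof}
Run the upper bound proof in the subgraph with edge set $\supp y\cup\supp z$, whose polytope is a face of $\mathcal P_{FM}$. Each inductive step takes polynomial time and removes at least one node. When the two packings coincide, set $w:={\bf 0}$ and undo the reductions in reverse order, extending $w$ as in the proofs of Lemmas~\ref{lem:delete} and~\ref{lem:contract}. Each extension increases $f(w)$ by at least the number of moves made in the corresponding step.
\end{proof}

\section*{Appendix}

\paragraph{Example A.}
Proposition~\ref{prop:main} fails if twins are allowed. Let $G$ be a triangle with every edge doubled, and let $y$ and $z$ be two edge-disjoint triangles of $G$. Then $D(G)=2$. No vertex of $P(G)$ is positive on two parallel edges, since weight could be shifted between them in either direction. So by Theorem~\ref{thm:balinski} the vertices are ${\bf 0}$, the six edges and the eight triangles.

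The face $F(y,x)$ has dimension $3$ if $x={\bf 0}$, dimension $2$ if $x$ is an edge of $z$, and dimension $j$ if $x$ is a triangle with $j$ edges of $z$. Hence every neighbor of $y$ is an edge of $y$ or a triangle with exactly one edge of $z$. By symmetry, every neighbor of $z$ is an edge of $z$ or a triangle with exactly two edges of $z$. Thus $y$ and $z$ are not adjacent and have no common neighbor, so $\dist_G(y,z)\ge3>D(G)$.

\end{document}
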